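# Global well-posedness and unconditional uniqueness for a vortex filament in an external flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiki and Iguchi proved that the localized induction equation with an external flow is uniquely solvable in $H^m$, $m\ge5$, locally in time. We prove global well-posedness for every integer $m\ge2$. For $m\ge3$ the flow need only be continuous in time. If it is Lipschitz in time, uniqueness holds among all weak solutions in $L^\infty H^2$. The proof also shows that every $L^\infty H^1$ Schrödinger map from the circle to $S^2$ conserves energy and is determined by its initial value.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $I=[0,T]$, with $T>0$ arbitrary. We study closed curves $x:\mathbb T\times I\to\mathbb R^3$ satisfying
$$x_t=\frac{x_\xi\times x_{\xi\xi}}{|x_\xi|^3}+F(x,t),\qquad x(\cdot,0)=x_0. \tag{1.1}$$
An *energy solution* is a map $x\in L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$ with $\inf|x_\xi|>0$ that satisfies (1.1) almost everywhere.

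### 1.1. Previous results

Nishiyama [N] constructed global weak solutions at the $H^2$ level, without uniqueness (see the account in [AI]). The best uniqueness result I know for general $F$ is the following.

**Theorem A** (Aiki–Iguchi [AI]). *Let $m\ge5$ be an integer, $F\in C(I;W^{m,\infty}(\mathbb R^3))$, $x_0\in H^m$ and $\inf|x_{0\xi}|>0$. For some $T_0\in(0,T]$, (1.1) has a unique solution in $C([0,T_0];H^m)\cap C^1([0,T_0];H^{m-2})$ with $\inf|x_\xi|>0$.*

More is known for $F=0$. After rescaling, the unit tangent then solves the Schrödinger map equation
$$u_t=(u\times u_y)_y,\qquad u:\mathbb T\times I\to S^2, \tag{1.2}$$
and $x\in H^m$ corresponds to $u\in H^{m-1}$.

* Global weak solutions $u\in L^\infty H^1$ exist for all data in $H^1(\mathbb T;S^2)$ ([SSB]; see [JS, §1.2]).
* Global well-posedness holds for $u\in H^2$ [CSU, NSVZ, M].
* Jerrard and Smets [JS] proved a weak–strong estimate when one solution is in $H^3$. They point out that $L^\infty H^1$ solutions "are not known to be unique nor to preserve the energy".
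* Chousionis, Erdoğan and Tzirakis [CET] used the cubic Schrödinger flow to construct strong solutions in $H^s$, $s>3/2$, and $H^1$ weak solutions that are unique in a suitable sense (see [BLTV, §1.1]).

To my knowledge, no earlier uniqueness result covers arbitrary $L^\infty H^1$ weak solutions of (1.2).

### 1.2. New results

We use two hypotheses.

* **(H$_m$)** $F$ is continuous on $\mathbb R^3\times I$, and $\sup_t\|DF(\cdot,t)\|_{W^{m-1,\infty}}<\infty$.
* **(Lip)** $F$ is locally Lipschitz on $\mathbb R^3\times I$.

Condition (H$_m$) is weaker than the hypothesis of Theorem A and allows linear straining flows. By interpolation, it makes $D^jF$ continuous for $j\le m-1$. For steady flows it implies (Lip).

**Theorem 1.** *Let $m\ge2$ be an integer. Assume (H$_m$), and if $m=2$ assume also (Lip). Let $x_0\in H^m$ with $\inf|x_{0\xi}|>0$.*

*(a) Problem (1.1) has a solution $x\in C(I;H^m)\cap C^1(I;H^{m-2})$ on the whole interval $I$, with $\inf|x_\xi|>0$.*

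*(b) Under (Lip), it is the only energy solution. If $m\ge3$, then even without (Lip) it is the only energy solution in $L^\infty H^3$.*

*(c) If $F(\cdot,t)\in C^m$ for every $t$, the map $x_0\mapsto x$ is continuous from $H^m$ to $C(I;H^m)$.*

For two solutions $x,\tilde x$, let $\gamma,\tilde\gamma$ be their constant-speed parametrizations on $\mathbb T$, and set
$$\delta(t)=\min_c\|\tilde\gamma(\cdot+c,t)-\gamma(\cdot,t)\|_{L^2}.$$

**Theorem 2.** *Assume (H$_2$) and (Lip). The curvature of every energy solution belongs to $L^4(\mathbb T\times I)$. Any two energy solutions satisfy $\delta(t)\le C\delta(0)$ on $I$. Here $C$ depends only on $F$, $T$, their $L^\infty H^2$ norms and lower bounds for $|x_\xi|,|\tilde x_\xi|$. Without (Lip), the same holds with $L^\infty H^3$ in place of $L^\infty H^2$.*

**Theorem 3.** *For every $u_0\in H^1(\mathbb T;S^2)$, equation (1.2) has exactly one distributional solution $u\in L^\infty(I;H^1(\mathbb T;S^2))$ with $u(0)=u_0$. It belongs to $C(I;H^1)$, conserves $\int|u_y|^2$, and depends continuously on $u_0$ in these topologies.*

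I do not know whether (Lip) can be dropped when $m=2$.

### 1.3. Method

The main step is to show that an arbitrary weak solution has curvature in $L^4$. We mollify its tangent and project back to the sphere. The error in the equation is cubic and is controlled by a local norm of order $2/3$. A short-time Strichartz estimate then gives a sublinear inequality, which closes. For uniqueness, we show that the normal component of the difference of two suitably shifted curves solves a Schrödinger equation with no loss of derivatives.

Several ideas come from earlier work. The moving frames go back to Hasimoto [H], Koiso [K] and [CSU]. They were combined in [RRS] with the $L^4$ estimate of Zygmund and Bourgain [Z, B]. The mollification argument is in the spirit of Constantin, E and Titi [CoET]. Comparing curves modulo a shift of parameter is an idea of [JS]. We use Theorem A only to produce smooth approximate solutions.

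## 2. Preliminaries

We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T)$, $\int$ for the integral over $\mathbb T$, and $L^p_J=L^p(\mathbb T\times J)$. Let
$$\mathcal E=L^\infty(I;H^1)\cap W^{1,\infty}(I;H^{-1}).$$
Bounded subsets of $\mathcal E$ are relatively compact in $C(\mathbb T\times I)$. Since $H^1$ multiplies $H^{-1}$, mollification shows that $\mathcal E$ is an algebra in which the Leibniz rule holds.

We also use a standard consequence of the chain rule. Let $k\ge1$ be an integer, and let $Y$ range over the increasing diffeomorphisms of $\mathbb T$ of class $C^1\cap H^k$. Then $Y\mapsto Y^{-1}$ is continuous in this class, and $(v,Y)\mapsto v\circ Y\in H^k$ is continuous for $v\in H^k$. Both maps are bounded when the norms of their arguments and $1/\inf Y_\xi$ are bounded.

### 2.1. Constant-speed parametrization

Assume (H$_2$), and let $x$ be an energy solution. Put $v=x_\xi\in\mathcal E$ and $B=|v|^{-3}v\times v_\xi$. Since $v\cdot B_\xi=(v\cdot B)_\xi-v_\xi\cdot B=0$, we have
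$$\partial_t|v|^2=2v\cdot DF(x,t)v.$$
Define the length $L(t)=\int|v|$, the new parameter $Y(\xi,t)=L^{-1}\int_0^\xi|v|$, and the curve $\gamma$ by $\gamma(Y(\xi,t),t)=x(\xi,t)$. Set
$$u=\gamma_y/L,\quad \nu=L^{-2},\quad A=DF(\gamma,t),\quad \sigma=u\cdot Au,$$
$$f=Au-\sigma u,\qquad b(y,t)=\int_0^y\sigma-y\int_0^1\sigma .$$
The identity for $\partial_t|v|^2$ shows that $Y$ is $C^1$ and that
$$\dot L=L\int\sigma,\qquad Y_t=b\circ Y,\qquad Y_\xi(t)=Y_\xi(0)\exp\int_0^t b_y\circ Y\,dt'. \tag{2.1}$$
By the chain rule, $\gamma\in L^\infty H^2\cap W^{1,\infty}L^2$ and
$$\gamma_t+b\gamma_y=L^{-3}\gamma_y\times\gamma_{yy}+F(\gamma,t),\qquad |\gamma_y|=L. \tag{2.2}$$
Differentiating in $y$ places us in the following setting.

**(S)** $u\in\mathcal E$ and $|u|=1$; $\nu$ is positive and Lipschitz on $I$; $b\in L^\infty H^2$ is real; $f\in L^\infty H^1$ and $f\cdot u=0$; and
$$u_t+bu_y=\nu(u\times u_y)_y+f. \tag{2.3}$$

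Under (Lip), $F(\gamma,t)\in L^\infty H^2\cap W^{1,\infty}L^2$. Hence $Au=L^{-1}\partial_y[F(\gamma,t)]$ and $\sigma$ belong to $\mathcal E$, so
$$b_y\in\mathcal E. \tag{2.4}$$
This is our only use of (Lip).

Until the end of Section 4 we use only (S), together with (2.4) where stated. Constants there depend only on $T$, $\min\nu$ and the norms in these hypotheses.

### 2.2. Linear estimates

For a bounded real function $\theta(t)$, put
$$\nabla=\partial_y+i\theta,\qquad \mathcal L=\partial_t+b\nabla-i\nu\nabla^2 .$$

**Lemma 4.** *Let $J=[t_0,t_1]\subset I$ and $w\in L^\infty(J;L^2)$.*

*(a) Suppose that $\mathcal Lw\in L^1(J;L^2)$, or that $w\in L^4_J$ and $\mathcal Lw\in L^{4/3}_J$. Then $w\in C(J;L^2)$ and*
$$\frac d{dt}\|w\|_2^2=\int b_y|w|^2+2\operatorname{Re}\int\bar w\,\mathcal Lw .$$

*(b) Suppose that (2.4) holds and $\mathcal Lw\in L^{4/3}_J$. Then, with $C$ depending also on $\sup|\theta|$,*
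$$\|w\|_{L^\infty(J;L^2)}+|J|^{-1/8}\|w\|_{L^4_J}\le C\big(\|w(t_0)\|_2+\|\mathcal Lw\|_{L^{4/3}_J}\big).$$

*Proof.* (a) Since $w_t\in L^1H^{-2}$, the function $w$ is weakly continuous in $L^2$. Mollify in $y$ and compute the identity for the mollified function. By Friedrichs' lemma, the commutator of the mollifier with $b\nabla$, applied to $w$, tends to zero in $L^1L^2$. So the integrated identity passes to the limit. It shows that $\|w\|_2$ is continuous, and hence that $w$ is strongly continuous.

(b) First consider the free equation. Let $v=\sum v_ne^{2\pi iny}$ with $\|v\|_2=1$. The $k$-th Fourier coefficient of $|e^{it\partial_y^2}v|^2$ is
$$S_k(t)=\sum_n v_{n+k}\bar v_n\,e^{-4\pi^2it(2nk+k^2)},$$
and $|S_k|\le1$. For $k\ne0$, the function $|S_k|^2$ has period $1/(4\pi|k|)$ and mean $a_k=\sum_n|v_{n+k}|^2|v_n|^2$, where $\sum_k a_k\le1$. Thus $\int_J|S_k|^2\le(|J|+|k|^{-1})a_k$. Use this bound for $|k|>|J|^{-1/2}$ and $|S_k|\le1$ for the other $k$. We obtain
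$$\|e^{it\partial_y^2}v\|_{L^4_J}^4\le C(|J|^{1/2}+|J|).$$

For bounded $|J|$, duality shows that the Duhamel operator maps $L^{4/3}_J$ to $L^\infty L^2$ with norm $O(|J|^{1/8})$. The Christ–Kiselev lemma [CK] states that restricting an integral operator $L^p_t\to L^q_t$, $p<q$, to $t'<t$ increases its norm by at most a constant factor. So the Duhamel operator maps $L^{4/3}_J$ to $L^4_J$ with norm $O(|J|^{1/4})$. By Minkowski's inequality, it maps $L^1L^2$ to $L^4_J$ with norm $O(|J|^{1/8})$.

Now let $\bar b=\int b$, and let $\Theta$ be the mean-zero periodic solution of $2\nu\Theta_y=\bar b-b$. By (2.4), $\Theta_{yy}\in\mathcal E$, so $\Theta_t,\Theta_y,\Theta_{yy}$ are bounded. The function $z=e^{-i\Theta}w$ satisfies
$$z_t+(\bar b+2\nu\theta)z_y-i\nu z_{yy}=e^{-i\Theta}\mathcal Lw+Wz,\qquad |W|\le C.$$
A time-dependent translation and the bi-Lipschitz time change $t\mapsto\int_{t_0}^t\nu$ turn the left side into the free operator. Duhamel's formula and Gronwall's inequality give the $L^\infty L^2$ bound. The $L^4$ bound follows by placing $Wz$ in $L^1L^2$. ∎

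## 3. Moving frames

A *frame* for $U:\mathbb T\times I\to S^2$ is a periodic field $N=e_1+ie_2$ such that $(U,e_1,e_2)$ is a positive orthonormal basis. The dot product is extended complex-bilinearly. For $v,v'\in\mathbb R^3$,
$$(v\times v')\cdot N=i\big[(U\cdot v)(v'\cdot N)-(U\cdot v')(v\cdot N)\big]. \tag{3.1}$$

**Lemma 5.** *Let $U:\mathbb T\times I\to S^2$ belong to $W^{1,\infty}(I;C^k)$ for all $k$, and put $R=U_t+bU_y-\nu U\times U_{yy}$. There are a frame $N$ of the same regularity and real functions $\theta(t)$, $p(y,t)$ with the following properties. Writing*
$$\psi=U_y\cdot N,\qquad r=R\cdot N,\qquad V=\tfrac\nu2|\psi|^2-p,$$
*we have*
$$|\theta(0)|\le\pi,\quad \dot\theta=\int\operatorname{Im}(r\bar\psi),\quad p_y=\dot\theta-\operatorname{Im}(r\bar\psi),\quad \int p=0, \tag{3.2}$$
$$U_y=\operatorname{Re}(\bar\psi N),\qquad \nabla N=-\psi U, \tag{3.3}$$
$$\mathcal LN=iVN+i\nu\psi U_y-rU, \tag{3.4}$$
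$$\mathcal L\psi=iV\psi-b_y\psi+\nabla r,\qquad \nabla r=R_y\cdot N. \tag{3.5}$$

*Proof.* The oriented plane bundle $U^\perp$ over $\mathbb T\times I$ is trivial. Smoothing a continuous unit section, projecting onto $U^\perp$ and normalizing gives a frame of the stated regularity.

Let $\mathcal D=\partial_t+b\partial_y$ and $q=\mathcal DU\cdot N$. Orthonormality gives real functions $\theta,a$ with
$$N_y=-\psi U-i\theta N,\qquad \mathcal DN=-qU-iaN .$$
Replacing $N$ by $e^{i\chi}N$ replaces $(\theta,a)$ by $(\theta-\chi_y,a-\mathcal D\chi)$. We make three such changes. A periodic $\chi$ makes $\theta$ independent of $y$. A choice $\chi=2\pi ny$, $n\in\mathbb Z$, gives $|\theta(0)|\le\pi$. A Lipschitz $\chi(t)$ gives mean zero to
$$p:=a-b\theta+\tfrac\nu2|\psi|^2 .$$
Now (3.3) holds, and $\mathcal D+ia=\partial_t+b\nabla-iV$.

For any field $W\perp U$ we have $W_y\cdot N=\nabla(W\cdot N)$ and $\mathcal DW\cdot N=(\mathcal D+ia)(W\cdot N)$. Hence $R_y\cdot N=\nabla r$ and, by (3.1), $q=i\nu\nabla\psi+r$.

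Apply the identity $\partial_y\mathcal D=\mathcal D\partial_y+b_y\partial_y$ to $U$ and take the dot product with $N$. Then apply it to $N$ and take the dot product with $\bar N$. This gives
$$\nabla q=(\mathcal D+ia)\psi+b_y\psi,\qquad a_y=\dot\theta+b_y\theta-\operatorname{Im}(q\bar\psi).$$
The first equation is (3.5). Since $\operatorname{Im}(q\bar\psi)=\frac\nu2(|\psi|^2)_y+\operatorname{Im}(r\bar\psi)$, the second gives (3.2). Finally, (3.4) follows from $(\partial_t+b\nabla)N=iVN-qU$ and $\nabla^2N=-(\nabla\psi)U-\psi U_y$. ∎

## 4. Every weak solution has curvature in $L^4$

### 4.1. Mollification

Assume (S). Fix a smooth $\rho\ge0$ of integral one, supported in $[-1,1]$. A superscript $\varepsilon$ denotes convolution in $y$ with $\rho_\varepsilon=\varepsilon^{-1}\rho(\cdot/\varepsilon)$. Since $|u-u^\varepsilon|\le C\varepsilon^{1/2}$, for small $\varepsilon$ we may define
$$U=\frac{u^\varepsilon}{|u^\varepsilon|},\qquad P=\frac{\mathrm{Id}-U\otimes U}{|u^\varepsilon|}.$$
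Lemma 5 applies to $U$, and $\|U_y(t)\|_2\le C$. By (2.3), $R=R_1+\nu R_2$, where
$$R_1=P\big(f^\varepsilon+bu^\varepsilon_y-(bu_y)^\varepsilon\big),\qquad R_2=P\,\partial_y(u\times u_y)^\varepsilon-U\times U_{yy}.$$
The commutator in $R_1$ equals $\int_{\mathbb R}\rho_\varepsilon(y-z)(b(y)-b(z))u_y(z)\,dz$. As $b$ is Lipschitz in $y$, it is $O(\varepsilon)$ in $L^2$ and $O(1)$ in $H^1$. Therefore
$$\|R_1\|_{L^\infty H^1}\le C,\qquad R_1\to f\ \text{ in }L^\infty L^2\ \text{ as }\varepsilon\to0. \tag{4.1}$$

To estimate $R_2$, we use the $H^{2/3}(-2,2)$ seminorm and its rescaled version:
$$[v]^2=\int_{-2}^2\!\int_{-2}^2\frac{|v(z)-v(z')|^2}{|z-z'|^{7/3}}\,dz\,dz',\qquad \Omega(y,t)=\varepsilon^{-1}\,[u(y+\varepsilon\,\cdot\,,t)].$$

**Lemma 6.** *There is $\varepsilon_0\in(0,1)$, depending only on $\|u\|_{L^\infty H^1}$, such that for $\varepsilon\le\varepsilon_0$,*
$$|U_y|\le C\Omega,\qquad |R_2|\le C\varepsilon\Omega^3,\qquad |\partial_yR_2|\le C\Omega^3 .$$

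*Proof.* Fix $(y,t)$ and let $v(z)=u(y+\varepsilon z,t)$. Then $[v]\le C\|v'\|_{L^2(-2,2)}\le C\varepsilon^{1/2}$. All the expressions commute with rotations, so we may assume $v(0)=\mathbf k:=(0,0,1)$. Write
$$v=w+\sqrt{1-|w|^2}\;\mathbf k,\qquad w\in X:=H^{2/3}((-2,2);\mathbf k^\perp).$$
Since $w(0)=0$ and $2/3>1/2$, we have $\|w\|_X\le C[v]$.

Let $\mathcal U(w)$ and $\mathcal R(w)$ be the functions on $[-1,1]$ given by the formulas for $U$ and $R_2$, with $u$ replaced by $v$ and $\varepsilon$ by $1$. These are smooth maps from a neighbourhood of $0\in X$ into $C^1[-1,1]$, because of the following three facts.

* The map $w\mapsto v$ is given by a convergent power series in the Banach algebra $H^{2/3}(-2,2)$.
* The linear map $v\mapsto\rho*v$ is bounded into every $C^k[-1,1]$.
* The bilinear map $(v_1,v_2)\mapsto\rho*(v_1\times v_2')$ is bounded into every $C^k[-1,1]$. Indeed, extend $v_1,v_2$ boundedly to $H^{2/3}(\mathbb R)$. For a test function $\chi$, Plancherel's theorem gives $|\int_{\mathbb R}\chi v_1\times v_2'|\le C\|\chi v_1\|_{H^{1/2}}\|v_2\|_{H^{1/2}}$.

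Both terms of $\mathcal R$ vanish at $w=0$, and both have linear part $\mathbf k\times(\rho*w)''$. Thus $\mathcal R(0)=0$ and $D\mathcal R(0)=0$.

Rotation by $\pi$ about $\mathbf k$ sends $w$ to $-w$. So the component $\mathcal R^\perp$ of $\mathcal R$ in $\mathbf k^\perp$ is odd in $w$, and its second derivative at $0$ vanishes too. Taylor's theorem gives $\|\mathcal R^\perp(w)\|_{C^1}\le C\|w\|_X^3$.

We also have $\|\mathcal U-\mathbf k\|_{C^1}\le C\|w\|_X$ and $\mathcal R\cdot\mathcal U=0$. Hence the remaining component $\mathcal R\cdot\mathbf k=-(\mathcal R^\perp\cdot\mathcal U)/(\mathbf k\cdot\mathcal U)$ obeys the same cubic bound.

Finally, $U(y+\varepsilon z)=\mathcal U(w)(z)$, $R_2(y+\varepsilon z)=\varepsilon^{-2}\mathcal R(w)(z)$ and $\|w\|_X\le C\varepsilon\Omega(y,t)$. Evaluating at $z=0$ gives the three estimates. ∎

Let $\Delta_su=u(\cdot+s)-u$. For $s>0$, the bounds $\|\Delta_su\|_2\le Cs$ and $\|\Delta_su\|_\infty\le Cs^{1/2}$ give
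$$\|\Delta_su(t)\|_4\le Cs^{3/4}. \tag{4.2}$$
Let $Z$ be either $L^4(\mathbb T)$ at a fixed time or $L^4_I$. Minkowski's inequality gives
$$\|\varepsilon\Omega\|_Z^2\le8\int_0^4\|\Delta_{\varepsilon s}u\|_Z^2\,s^{-7/3}\,ds. \tag{4.3}$$
Since $s^{3/2-7/3}$ is integrable at $0$, we get $\|\Omega(t)\|_4\le C\varepsilon^{-1/4}$.

By Lemma 6 and (4.1), it follows that $\|R_2(t)\|_{4/3}\le C\varepsilon^{1/4}$ and $\|r\psi\|_1\le C+C\varepsilon\|\Omega\|_4^4\le C$. Using (3.2), we conclude that
$$|\theta|+|\dot\theta|+|p|\le C\ \text{ uniformly in }\varepsilon,\qquad R\to f\ \text{ in }L^\infty L^{4/3}. \tag{4.4}$$

### 4.2. The $L^4$ bound

**Proposition 7.** *Under (S) and (2.4), $\|u_y\|_{L^4_I}\le C$.*

*Proof.* **Step 1: a sublinear estimate.** By (3.5), (4.1), (4.4) and Lemma 6,
$$\|\mathcal L\psi(t)\|_{4/3}^{4/3}\le C\big(1+\|\Omega(t)\|_4^4\big).$$
Partition $I$ into $n\le1+T+\|\Omega\|_{L^4_I}^4$ intervals $J$ on each of which $\int_J(1+\|\Omega(t)\|_4^4)\,dt\le1$. We already know that $\|\psi(t)\|_2\le C$ at every time. So Lemma 4(b) gives $\|\psi\|_{L^4_J}^4\le C|J|^{1/2}$ on each interval. Since $\sum|J|^{1/2}\le(nT)^{1/2}$ and $|\psi|=|U_y|$,
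$$\|U_y\|_{L^4_I}\le C\big(1+\|\Omega\|_{L^4_I}\big)^{1/2}. \tag{4.5}$$

**Step 2: comparison of scales.** Fix $\eta>0$ and put
$$\omega(s)=s+\eta s^{3/4},\qquad S=\sup_{s>0}\frac{\|\Delta_su\|_{L^4_I}}{\omega(s)}.$$
By (4.2), $S$ is finite. We bound it independently of $\eta$.

We have $\omega(\lambda s)\le\max(\lambda,\lambda^{3/4})\,\omega(s)$. So (4.3) gives $\|\Omega\|_{L^4_I}\le CS\,\omega(\varepsilon)/\varepsilon$. As $\omega(\varepsilon)/\varepsilon\ge1$, (4.5) yields
$$\|U_y\|_{L^4_I}\le C(1+S)^{1/2}\,\omega(\varepsilon)/\varepsilon .$$
Since $U$ is the point of $S^2$ nearest to $u^\varepsilon$,
$$\|u-U\|_{L^4_I}\le2\|u-u^\varepsilon\|_{L^4_I}\le2S\,\omega(\varepsilon).$$

Fix $\lambda\in(0,\varepsilon_0]$ with $4\lambda^{3/4}\le\frac12$. For $0<s\le1$, take $\varepsilon=\lambda s$. Then
$$\|\Delta_su\|_{L^4_I}\le s\|U_y\|_{L^4_I}+2\|u-U\|_{L^4_I}\le\Big(C\lambda^{-1/4}(1+S)^{1/2}+\tfrac12S\Big)\omega(s).$$
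For $s\ge1$ the left side is at most $2T^{1/4}\omega(s)$. Hence $S\le C(1+S)^{1/2}+S/2$, and so $S\le C$ independently of $\eta$.

Letting $\eta\to0$ gives $\|\Delta_su\|_{L^4_I}\le Cs$ for all $s>0$, which proves the proposition. ∎

**Proposition 8.** *Assume (S) and $u_y\in L^4_I$. There are a frame $N\in\mathcal E$ for $u$, a Lipschitz $\theta$ and a bounded $p$ such that (3.2)–(3.5) hold in distributions with $U=u$ and $R=f$. Moreover $u\in C(I;H^1)$, and*
$$\frac d{dt}\|u_y\|_2^2=\int\big(2f_y-b_yu_y\big)\cdot u_y . \tag{4.6}$$

*Proof.* By (3.3), (3.4), (4.4) and $L^1\subset H^{-1}$, the frames of the mollified maps are bounded in $\mathcal E$. Along a sequence $\varepsilon\to0$, the frames and the functions $\theta$ converge uniformly, and the functions $p$ converge weak-$*$ in $L^\infty$.

Also $U\to u$ uniformly and $U_y=Pu^\varepsilon_y\to u_y$ in $L^4_I$. Thus $\psi$ converges in $L^4_I$, and by (4.4) $r$ converges in $L^{4/3}_I$. So (3.2)–(3.4) and the first identity in (3.5) pass to the limit. The identity $\nabla r=f_y\cdot N$ follows from (3.3) and $f\cdot u=0$.

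Lemma 4(a) now applies to $\psi$. It gives $\psi\in C(I;L^2)$, hence $u\in C(I;H^1)$. Since $V$ is real, it also gives (4.6). ∎

## 5. Stability and uniqueness

Assume (H$_2$), and let $x,\tilde x$ be energy solutions. We treat two cases together:

* **Case A:** (Lip) holds.
* **Case B:** both solutions belong to $L^\infty H^3$.

In Case A, $\gamma_{yy}$ and $\tilde\gamma_{yy}$ are bounded in $L^4_I$ by Proposition 7. This is the first assertion of Theorem 2. In Case B they are bounded pointwise. In both cases, let $N$ be the frame for $u$ from Proposition 8. Constants now depend on the quantities listed in Theorem 2.

**Step 1: choice of shift.** Suppose $\delta(t_0)\le\eta$, where $\eta$ is a small constant, and let $c_0$ attain the minimum defining $\delta(t_0)$. Put
$$d_c=\tilde\gamma(\cdot+c,t)-\gamma(\cdot,t),\qquad \Phi(c,t)=\int d_c\cdot\gamma_y .$$
Minimality and $\int d_c\cdot\partial_yd_c=0$ give $\Phi(c_0,t_0)=0$.

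For $|c-c_0|\le\eta$ and $|t-t_0|\le\eta$, we have $\|d_c\|_2\le C\eta$. By interpolation, $\|\partial_yd_c\|_2\le C\eta^{1/2}$. Hence, for small $\eta$,
$$\Phi_c=L^2+\int\partial_yd_c\cdot\gamma_y\ge\frac{L^2}2,\qquad |\Phi_t|=\Big|\int\big(\partial_td_c\cdot\gamma_y-\partial_yd_c\cdot\gamma_t\big)\Big|\le C .$$
So there is $\tau\in(0,\eta]$, independent of $t_0$, and a Lipschitz function $c(t)$ on $J=[t_0,t_0+\tau]\cap I$ with $c(t_0)=c_0$, $|c-c_0|\le\eta$ and $\Phi(c(t),t)=0$.

Write $\hat\gamma=\tilde\gamma(\cdot+c(t),t)$, and define $\hat b,\hat\sigma$ likewise. Set
$$d=\hat\gamma-\gamma,\quad \alpha=d\cdot u,\quad \phi=d\cdot N,\quad \ell=|\tilde L-L|,\quad K=1+|\gamma_{yy}|+|\hat\gamma_{yy}| .$$
Then $|d|^2=\alpha^2+|\phi|^2$ and $\int\alpha=0$.

**Step 2: $\phi$ controls $d$.** From $|Lu+d_y|=\tilde L$ and $\hat\gamma_y\cdot\hat\gamma_{yy}=0$ we get
$$2L\,u\cdot d_y=\tilde L^2-L^2-|d_y|^2,\qquad u\cdot d_{yy}=u\cdot\hat\gamma_{yy}=-L^{-1}d_y\cdot\hat\gamma_{yy}. \tag{5.1}$$
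We have $\alpha_y=u\cdot d_y+d\cdot u_y$ and $|d\cdot u_y|\le|\phi||u_y|$. Integrating $\alpha_y$ over $\mathbb T$ bounds $\ell$, and then $\|\alpha\|_\infty\le\|\alpha_y\|_1$ bounds $\alpha$:
$$\ell+\|\alpha\|_\infty\le C\big(\|\phi\|_2+\|d_y\|_2^2\big).$$
The second identity in (5.1) gives
$$\|d_y\|_2^2=-\int d\cdot d_{yy}\le C\|\phi\|_2+C\|\alpha\|_\infty\|d_y\|_2 .$$
Since $\|d_y\|_2\le C\eta^{1/2}$, for small $\eta$ these inequalities combine to
$$\ell+\|\alpha\|_\infty+\|d\|_{H^1}^2\le C\|\phi\|_2,\qquad \|d\|_q\le C\|\phi\|_q\quad(q=2,4). \tag{5.2}$$

**Step 3: the equation for $d$.** Let $\mu=b-\hat b+\dot c$. Subtracting the equations (2.2) gives
$$d_t+bd_y-\nu\,u\times d_{yy}=\mu\hat\gamma_y+L^{-3}d_y\times\hat\gamma_{yy}+e, \tag{5.3}$$
where
$$e=(\tilde L^{-3}-L^{-3})\hat\gamma_y\times\hat\gamma_{yy}+F(\hat\gamma,t)-F(\gamma,t),\qquad |e|\le C(\ell K+|d|).$$

Differentiating $\int d\cdot\gamma_y=0$ gives $\int d_t\cdot\gamma_y=\int d_y\cdot\gamma_t$. Insert (5.3). The term $u\times d_{yy}$ drops out, and $\ell\le\|d_y\|_2$, so
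$$\Big|\int\mu\,\hat\gamma_y\cdot\gamma_y\Big|\le C\|d\|_{H^1}.$$
Also $|\sigma-\hat\sigma|\le C(|d|+|d_y|)$, so $\|\mu_y\|_2\le C\|d\|_{H^1}$. Since $\int\hat\gamma_y\cdot\gamma_y\ge L^2/2$, we conclude that
$$\|\mu\|_\infty\le C\|d\|_{H^1}. \tag{5.4}$$

**Step 4: the equation for $\phi$.** The Leibniz rule applies because $d\in L^\infty H^2\cap W^{1,\infty}L^2$ and $N\in\mathcal E$. It gives
$$\mathcal L\phi=(d_t+bd_y-i\nu d_{yy})\cdot N+d\cdot\mathcal LN-2i\nu\,d_y\cdot\nabla N .$$
By (3.1), $i\,d_{yy}\cdot N=(u\times d_{yy})\cdot N$. Using (5.3), (3.3) and $\hat\gamma_y\cdot N=d_y\cdot N$, we obtain
$$\mathcal L\phi=\mu\,d_y\cdot N+L^{-3}(d_y\times\hat\gamma_{yy})\cdot N+e\cdot N+d\cdot\mathcal LN+2i\nu\psi\,(u\cdot d_y).$$
By (3.1) and (5.1), the second and fifth terms are at most $CK(\ell+|d_y|^2)$ in modulus. By (3.4), $|\mathcal LN|\le CK^2$. Therefore
$$|\mathcal L\phi|\le C\big(K^2|d|+K|d_y|^2+K\ell+\|d\|_{H^1}|d_y|\big). \tag{5.5}$$
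By (5.2), the last two terms have $L^2$ norm at most $C\|\phi\|_2$.

Integration by parts gives $\int|d_y|^4\le3\int|d||d_y|^2|d_{yy}|$, and hence
$$\|d_y\|_4^2\le3\|Kd\|_2. \tag{5.6}$$

In Case A, Hölder's inequality, (5.2), (5.5) and (5.6) give $\|\mathcal L\phi\|_{4/3}\le C\|K\|_4^2\|\phi\|_4$ at almost every time. So $\|\mathcal L\phi\|_{L^{4/3}_J}\le C\|\phi\|_{L^4_J}$. For $\tau$ small, this term is absorbed by the left side of Lemma 4(b).

In Case B, the same inequalities give $\|\mathcal L\phi\|_2\le C\|\phi\|_2$. We apply Lemma 4(a) and Gronwall's inequality.

In both cases,
$$\delta(t)\le\|d(t)\|_2\le C\|\phi(t)\|_2\le C\delta(t_0)\qquad(t\in J). \tag{5.7}$$

**Proof of Theorem 2.** If $\delta(t_0)>\eta$, the bound $\delta(t)\le C\delta(t_0)$ holds because $\delta$ is bounded. Otherwise it holds on $J$ by (5.7). Iterate over intervals of length $\tau$. ∎

**Proof of uniqueness in Theorem 1(b).** Suppose $x(t_0)=\tilde x(t_0)$, and take $c_0=0$. By (5.7) and (5.4), $d=0$ and $\mu=0$ on $J$. Then $\tilde Y-c$ and $Y$ both solve the ordinary differential equation $\dot Z=b(Z,t)$, with the same value at $t_0$. As $b$ is Lipschitz in $y$, they coincide. Hence $\tilde x=\hat\gamma\circ(\tilde Y-c)=\gamma\circ Y=x$ on $J$. Iterate. ∎

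**Proof of Theorem 3.** Existence is known (Section 1.1). Any $L^\infty H^1$ solution satisfies (S) and (2.4) with $\nu=1$ and $b=f=0$. Propositions 7 and 8 give $u_y\in L^4_I$, continuity in $H^1$ and conservation of energy.

Let $u,\tilde u$ be solutions with $u(t_0)=\tilde u(t_0)$. Define
$$\gamma(y,t)=\int_0^yu(z,t_0)\,dz+\int_{t_0}^t(u\times u_y)(y,t')\,dt',$$
and define $\tilde\gamma$ likewise. Then $\gamma_y=u$, and (2.2) holds with $L=1$ and $b=F=0$. These curves need not be closed. However, $d_c$ and the derivatives of $\gamma,\tilde\gamma$ are periodic, and Steps 1–4 with $c_0=0$ use nothing more. They give $d=0$ and $\dot c=\mu=0$ on $J$. So $u=\tilde u$ on $J$, and by iteration on $[t_0,T]$.

Finally, let $u^n_0\to u_0$ in $H^1$. The solutions $u^n$ are bounded in $\mathcal E$, so by compactness and uniqueness they converge uniformly to $u$. If $t_n\to t$, then $u^n(t_n)\rightharpoonup u(t)$ in $H^1$, and conservation of energy makes the convergence strong. Hence $u^n\to u$ in $C(I;H^1)$. ∎

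## 6. Global existence and continuous dependence

### 6.1. A priori bounds

**Proposition 9.** *Assume (H$_m$) with $m\ge2$. Let $x$ be an energy solution on $[0,T']\subset I$ that belongs to $L^\infty H^{\max(m,5)}$. Then*
$$\|x(t)\|_{H^m}+\big\||x_\xi(t)|^{-1}\big\|_\infty\le C\qquad(0\le t\le T'),$$
*where $C$ depends only on $m$, $T$, $\|x_0\|_{H^m}$, $\inf|x_{0\xi}|$, $\sup_t|F(0,t)|$ and $\sup_t\|DF(t)\|_{W^{m-1,\infty}}$.*

*Proof.* Since $|\sigma|\le C$, (2.1) bounds $L^{\pm1}$ and $Y_\xi^{\pm1}$, and $b,b_y,f$ are bounded. Proposition 8 applies. Since $|f_y|\le C(1+|u_y|)$, (4.6) and Gronwall's inequality give $\|\psi\|_2\le C$. Then (3.2) bounds $\theta$ and $p$. By (2.2), $\|\gamma_t\|_2\le C(1+\|\gamma\|_2)$, so $\gamma$ is bounded in $H^2$.

We proceed by induction. Let $1\le k\le m-2$, and suppose $\|\psi\|_{H^{k-1}}\le C$. By (3.3), $u$ and $N$ are bounded in $H^k$, and $\|u\|_{H^{k+1}}\le C(1+\|\psi\|_{H^k})$. It follows that $\gamma$ and $A$ are bounded in $H^{k+1}$, and that $f,b_y,p$ are bounded in $H^k$. Moser's product inequality gives $\|f\|_{H^{k+1}}\le C(1+\|\psi\|_{H^k})$. So (3.5) reads
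$$\mathcal L\psi=\tfrac{i\nu}2|\psi|^2\psi+h,\qquad h=-ip\psi-b_y\psi+f_y\cdot N,\qquad \|h\|_{H^k}\le C(1+\|\psi\|_{H^k}).$$
Differentiating $k$ times gives
$$\mathcal L\partial_y^k\psi=H_k:=\partial_y^k\big(\tfrac{i\nu}2|\psi|^2\psi+h\big)-[\partial_y^k,b]\nabla\psi, \tag{6.1}$$
$$\|H_k\|_2\le C(1+\|\psi\|_\infty^2)(1+\|\psi\|_{H^k}). \tag{6.2}$$
The derivation of (6.1) and (6.2) requires only $x\in L^\infty H^{k+2}$.

If $k\ge2$, then $\|\psi\|_\infty\le C$ by the induction hypothesis. Lemma 4(a) and Gronwall's inequality then bound $\|\psi\|_{H^k}$.

If $k=1$, write the equation as
$$\psi_t=i\nu\big(\psi_{yy}+\tfrac12|\psi|^2\psi\big)-(b+2\nu\theta)\psi_y+g,\qquad g=h-i(b\theta+\nu\theta^2)\psi .$$
Here $\|g\|_{H^1}\le C(1+\|\psi_y\|_2)$. Let $E=\int(|\psi_y|^2-\frac14|\psi|^4)$. Since $\psi\in L^\infty H^3\cap W^{1,\infty}H^1$, we may compute
$$\begin{aligned}\dot E&=-2\operatorname{Re}\int\overline{\big(\psi_{yy}+\tfrac12|\psi|^2\psi\big)}\,\psi_t\\&=-\int b_y\big(|\psi_y|^2+\tfrac14|\psi|^4\big)+\operatorname{Re}\int\big(2\bar\psi_yg_y-|\psi|^2\bar\psi g\big).\end{aligned}$$
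The $L^2$ bound gives $\|\psi\|_\infty^2\le C(1+\|\psi_y\|_2)$, and so $\|\psi\|_3^3+\|\psi\|_4^4\le C(1+\|\psi_y\|_2)$. Consequently $\dot E\le C(1+\|\psi_y\|_2^2)$ and $\|\psi_y\|_2^2\le2E+C$. Gronwall's inequality bounds $\|\psi\|_{H^1}$.

The induction shows that $\gamma$ is bounded in $H^m$ and $b_y$ in $H^{m-1}$. If $Y$ is bounded in $C^1\cap H^j$ with $1\le j\le m-1$, the last formula in (2.1) bounds $Y_\xi$ in $H^j$. So $Y$ is bounded in $H^m$, and hence so is $x=\gamma\circ Y$. ∎

### 6.2. Proof of Theorem 1(a)

First suppose that $x_0$ is smooth and that $F\in C(I;W^{n,\infty})$ for all $n$. Take $n=\max(m,5)$. Let $T^*$ be the supremum of the times up to which an energy solution exists in $L^\infty H^n$. Theorem A gives $T^*>0$, and these solutions agree by uniqueness. By Proposition 9, with $n$ in place of $m$, the solution extends to $[0,T^*]$, and $x(T^*)$ is an $H^n$ immersion. If $T^*<T$, Theorem A would continue it. So $T^*=T$.

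In general, choose smooth $x_0^j\to x_0$ in $H^m$. Let $F^j$ be a spatial mollification of $\chi(\cdot/j)F$ at scale $1/j$, where $\chi$ is a cutoff equal to $1$ near the origin. Since $F$ grows at most linearly, the $F^j$ satisfy (H$_m$) uniformly, and $F^j\to F$ locally uniformly.

By Proposition 9, the corresponding solutions are bounded in $L^\infty H^m\cap W^{1,\infty}H^{m-2}$, with $|x^j_\xi|$ bounded below. A subsequence converges in $C(I;C^1)$. Equation (1.1) is linear in $x_{\xi\xi}$, so the limit $x$ is an energy solution. It obeys the bounds of Proposition 9.

It remains to prove continuity in time. If $m=2$, Propositions 7 and 8 give $u\in C(I;H^1)$. If $m\ge3$, put $k=m-2$. Proposition 8 applies, and (6.1), (6.2) and Lemma 4(a) give $\psi\in C(I;H^k)$. By interpolation $N\in C(I;H^k)$, so $u_y\in C(I;H^k)$ by (3.3).

In both cases $\gamma\in C(I;H^m)$. Also $Y\in C(I;H^m)$ by (2.1). Hence $x\in C(I;H^m)$, and (1.1) gives $x_t\in C(I;H^{m-2})$. ∎

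### 6.3. Proof of Theorem 1(c)

Let $x_0^n\to x_0$ in $H^m$, and put $k=m-2$. It suffices to prove convergence along a subsequence. The uniform bounds, compactness and uniqueness give $x^n\to x$ in $C(I;C^{m-1})$. Hence $L^n\to L$ uniformly, and $Y^n\to Y$ and $\gamma^n\to\gamma$ in $C(I;C^{m-1})$.

If $k\ge1$, the frames $N^n$ are bounded in $\mathcal E\cap L^\infty H^{k+1}$. Along a subsequence they converge in $C(I;C^k)$, the $\theta^n$ converge uniformly, and the $\psi^n$ converge in $C(I;C^{k-1})$. The limit is a frame for $u$ satisfying (3.2)–(3.5), and we use this frame.

Define
$$(w,G)=(u_y,\ 2f_y-b_yu_y)\ \text{ if }k=0,\qquad (w,G)=(\partial_y^k\psi,\ b_y\partial_y^k\psi+2H_k)\ \text{ if }k\ge1,$$
and define $(w^n,G^n)$ likewise. By (4.6) or Lemma 4(a), $\frac d{dt}\|w\|_2^2=\langle G,w\rangle$, where $\langle\cdot,\cdot\rangle$ is the real $L^2$ inner product.

Expand $G$ by the Leibniz rule. When $k\ge1$, use (3.3) to express $\partial_y^{k+1}u$. This gives $G=\mathcal Aw+\mathcal B$, with $\mathcal A(y,t)$ real-linear. For $k=0$, the coefficients $\mathcal A,\mathcal B$ are polynomials in $u,b_y,A,A_y$. For $k\ge1$, they are real polynomials in $\nu$, $\theta$ and the $y$-derivatives

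* of $\psi$ up to order $k-1$,
* of $u,N,p,b_y$ up to order $k$,
* of $A$ up to order $k+1$.

Thus $\mathcal A^n,\mathcal B^n$ are uniformly bounded, and for each $t$ they converge to $\mathcal A,\mathcal B$ uniformly in $y$. The convergence of $\partial_y^{k+1}A^n$ is where we use $F(\cdot,t)\in C^m$.

Let $z^n=w^n-w$. For each $t$, $z^n\rightharpoonup0$ in $L^2$. Therefore
$$\|w^n\|_2^2-\|w\|_2^2=\|z^n\|_2^2+o(1),\qquad \langle G^n,w^n\rangle-\langle G,w\rangle=\langle\mathcal Az^n,z^n\rangle+o(1).$$
Put $\zeta(t)=\limsup_n\|z^n(t)\|_2^2$. Convergence of the data gives $\zeta(0)=0$. Fatou's lemma, applied to uniformly bounded integrands, gives $\zeta(t)\le C\int_0^t\zeta$. So $\zeta=0$.

The functions $\|w^n\|_2^2$ are uniformly Lipschitz in $t$, so they converge uniformly. If $t_n\to t$, then $w^n(t_n)\rightharpoonup w(t)$ with convergence of norms. Hence $w^n\to w$ in $C(I;L^2)$, and so $\gamma^n\to\gamma$ in $C(I;H^m)$.

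It follows that $b^n_y\circ Y^n\to b_y\circ Y$ in $H^{m-1}$ for each $t$, with a uniform bound. By (2.1), $Y^n\to Y$ in $C(I;H^m)$. Therefore $x^n=\gamma^n\circ Y^n\to x$ in $C(I;H^m)$. ∎
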